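\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\def\CPb{\overline{\mathbb{CP}^2}}
\def\Z{{\mathbb Z}}
\def\inter{\mathop{\rm int}\nolimits}
\def\id{\mathop{\rm id}\nolimits}
\def\SW{\mathop{\rm SW}\nolimits}

\begin{document}
\title{Infinite order corks via hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gompf showed that certain contractible 4-manifolds $C(r,s;m)$, each made by adding a 2-handle to a thickened knot exterior, are infinite order corks. They embed in blown up elliptic surfaces so that the powers of a torus twist realize the Fintushel-Stern construction on all twist knots. We give a short proof of this theorem, for all values of the parameters at once and without link diagrams. The knot exterior is embedded directly as a hypersurface, by ambient surgery on two vanishing disks. The 3-dimensional part of the argument reduces to two uses of the genus one Heegaard splitting of $S^3$.
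\end{abstract}
\maketitle

\section{Introduction}

A {\em cork twist} cuts a compact, contractible submanifold $C$ out of a 4-manifold and glues it back by a diffeomorphism $f$ of $\partial C$. Akbulut \cite{A} discovered that this can change the smooth structure, and such twists account for all exotic pairs of closed, simply connected 4-manifolds \cite{CFHS}, \cite{M}. The pair $(C,f)$ is an {\em infinite order cork} if, for some embedding of $C$, the powers of $f$ produce pairwise nondiffeomorphic manifolds. The first examples are the manifolds $C(r,s;m)$, $r,s>0>m$, of Gompf \cite{G1}. He embedded each in a blown up elliptic surface so that twisting by $f^k$ performs the Fintushel-Stern construction \cite{FS} on the $k$-twist knot.

Gompf gave two proofs. The shorter one \cite{G1} starts from a picture of a punctured torus $\Sigma$ near the clasp of a twist knot. It builds a 4-manifold from $I\times\Sigma\times S^1$ by adding three handles and drilling out two disks, and shows that the result is contractible. It then recognizes this manifold as $C(1,1;-1)$ from a surgery diagram on the Borromean rings, and finally blows up to reach the other parameters. The second proof \cite[Theorem~3.5]{G2} follows a torus and several auxiliary curves through a sequence of handle diagrams, and needs a rigidity lemma for a torus bundle to match the resulting gluings. Further diagrammatic treatments appear in Akbulut \cite{A2}, Tange \cite{T} and Teng \cite{Te}. Dai, Mallick and Zemke \cite{DMZ} study these corks by Heegaard Floer homology, but do not recover their infinite order.

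In this paper, we embed the knot exterior from which $C(r,s;m)$ is defined, and obtain the cork as a neighborhood of this hypersurface and one disk. Thus, no unknown 4-manifold has to be analyzed or recognized. The diagrams are replaced by two observations about plumbed annuli. First, a twist knot is a band sum of the components of a Hopf link, and we can take $\Sigma$ to be the Heegaard torus separating them, punctured by the band. Second, the exterior of the Seifert surface of a double twist knot is obtained from a neighborhood of that surface by two surgeries, since an unknotted solid torus becomes its own exterior after one. All signs and framings are read off from these descriptions.

Section~\ref{Twists} recalls two standard operations on hypersurfaces. Section~\ref{Corks} proves the two observations and deduces Gompf's theorem (Theorem~\ref{main}). As in the earlier proofs, the resulting closed manifolds are distinguished by known Seiberg-Witten formulas. This step is only quoted in \cite{G1} and \cite{G2}. We write it out in Section~\ref{Distinguish}, since the blown up case with $b^+=1$ needs some care.

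\begin{remarks}
(a) The outline of the argument is Gompf's, and we claim no novelty for the embedding itself. From \cite{G1} we take the idea of localizing the knot construction along $I\times\partial\Sigma\times S^1$, the three vanishing disks, and the use of blowups to lower their framings. Our ambient surgery is the 3-dimensional counterpart of his adding and drilling of handles. The description of the knot construction by surgery on nullhomologous tori goes back to \cite{FS}.

(b) Versions of Propositions~\ref{twist} and~\ref{double} are obtained from diagrams in \cite{G1}. The simplification lies in the proofs given here, and in passing from these propositions straight to the theorem.
\end{remarks}

All manifolds are smooth and oriented, corners are rounded without comment, and $I=[-1,1]$.

\section{Torus twists and ambient surgery}\label{Twists}

Let $g$ be the Dehn twist of $I\times S^1$ that rotates $\{t\}\times S^1$ through an angle increasing from $0$ near $t=-1$ to $2\pi$ near $t=1$.

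\begin{de}
Given a copy of $I\times S^1\times S^1$ in a 3-manifold, the {\em torus twist} parallel to the first circle factor is $g\times\id$, extended by the identity.
\end{de}

Let $J$ be a compact, cooriented hypersurface in the interior of a manifold $X$, and let $\varphi$ be a self-diffeomorphism of $J$ that is the identity near $\partial J$. To {\em reglue $X$ along $J$ by $\varphi$} is to slit $X$ open along $J$ and identify the two sides by $\varphi$. If $J$ lies in the boundary of a codimension 0 submanifold $C$, this is the same as cutting out $C$ and gluing it back by $\varphi$, extended by the identity over the rest of $\partial C$.

Now let $Q$ be a hypersurface in a 4-manifold, with a product neighborhood $I\times Q$. We identify $Q$ with $\{0\}\times Q$ and orient it as part of the boundary of its lower side $[-1,0]\times Q$. Let $D$ be an embedded disk that meets $Q$ transversely in $\partial D\subset\inter Q$ and nowhere else. Fix a framing of $\partial D$ in $Q$. The self-intersection number $e$ of $D$ relative to it will be called the {\em framing of $D$}. Choose a tubular neighborhood $D\times D^2$ meeting $Q$ in $\partial D\times D^2$. Replacing this solid torus by $D\times S^1$ gives a new embedded hypersurface, obtained from $Q$ by {\em ambient surgery} on $D$.

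If $D$ leaves $Q$ upward, then $D\times D^2$ is an $e$-framed 2-handle attached to the lower side, so the surgery on $Q$ has coefficient $e$. If $D$ leaves downward, the handle is attached to the upper side, which induces the opposite orientation on $Q$. The coefficient is then $-e$.

\section{Embeddings of corks}\label{Corks}

Let $A_p\subset S^3$ be an unknotted annulus with $p$ right-handed full twists, so that it induces framing $p$ on its core. The {\em double twist knot} $\kappa(p,q)=\kappa(q,p)$ is the boundary of the plumbing of $A_p$ and $A_q$. Here the two annuli lie on opposite sides of a 2-sphere, which they meet in a common square.

Let $E(r,s)$ be the exterior of $\kappa(r,-s)$. The manifold $C(r,s;m)$ is $I\times E(r,s)$ with a 2-handle attached to an $m$-framed meridian in $\{1\}\times\inter E(r,s)$. It is contractible, since the handle kills a normal generator of the fundamental group of a homology circle. Let $f$ be the torus twist on $I\times\partial E(r,s)\subset\partial C(r,s;m)$ parallel to the longitude. The orientation of the longitude is immaterial, because the knot is invertible, and an inversion induces a diffeomorphism of $C(r,s;m)$ conjugating $f$ to $f^{-1}$.

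Let $M_k$ be the exterior of the twist knot $K_k=\kappa(k,-1)$. Fix $n>0$, and let $\nu F=S^1\times S^1\times D^2$ be a neighborhood of a regular fiber $F$ of the elliptic surface $E(n)$. The Fintushel-Stern construction gives
\[
X_k=(E(n)-\inter\nu F)\cup(M_k\times S^1),
\]
where the longitude of $K_k$ is glued to $\partial D^2$, and the meridian and $S^1$ are glued to the two circle factors of $F$. Since $K_0$ is unknotted, we identify $M_0\times S^1$ with $\nu F$ and $X_0$ with $E(n)$.

Finally, fix circles $a,b\subset T^2$ crossing once, and a disk $B\subset T^2$ disjoint from them. Let $\Sigma=T^2-\inter B$.

\begin{prop}\label{twist}
There is an embedding $I\times\Sigma\subset M_0$ with these properties:
\begin{itemize}
\item[(a)] It meets $\partial M_0$ in annular neighborhoods of $\{1\}\times a$ and $\{-1\}\times b$ in $\partial I\times\inter\Sigma$, and these two circles are meridians of $K_0$.
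\item[(b)] For a suitable orientation of $\partial\Sigma$, regluing $M_0$ along $I\times\partial\Sigma$ by $g^k$ gives $M_k$, with the same meridian and longitude.
\end{itemize}
\end{prop}

\begin{proof}
The components of the Hopf link $\partial A_{-1}$ are the cores of the solid tori $V_\pm$ in the splitting
\[
S^3=V_-\cup(I\times T^2)\cup V_+ .
\]
Choose coordinates so that $\{1\}\times a$ and $\{-1\}\times b$ bound meridian disks of $V_+$ and $V_-$, respectively, and $A_{-1}$ meets $I\times T^2$ in the product of $I$ with a circle. Plumbing $A_k$ to $A_{-1}$ amounts to attaching a $k$-twisted band that runs parallel to a spanning arc of $A_{-1}$. Hence, $K_k$ is a band sum of the two cores, along a band that misses the meridian disks and crosses $I\times T^2$ vertically, inside $I\times\inter B$. Take the tubular neighborhood of $K_0$ to agree with $V_\pm$ near the meridian disks, and to be thinner elsewhere. This gives (a).

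The twist $g$ of $I\times\partial B$ extends over $I\times B$ by rotating the disks $\{t\}\times B$. Using this extension on $I\times B$ and the identity elsewhere, we identify the reglued $S^3$ with the original one. The effect is to add $k$ full twists to the band, right-handed for one orientation of $\partial\Sigma$. Thus, $K_0$ is sent to $K_k$. Meridians are preserved, and so is the longitude, since along the band it is given by pushing the knot into the band.
\end{proof}

Let $Q=\Sigma\times S^1$, with either orientation. For distinct points $\theta_a,\theta_b\in S^1$, the circles $\alpha=a\times\{\theta_a\}$ and $\beta=b\times\{\theta_b\}$ are disjoint in $Q$. We measure their framings relative to the product framings.

\begin{prop}\label{double}
Surgery on $\alpha$ and $\beta$ with integer coefficients $p$ and $q$ turns $Q$ into the exterior of $\kappa(p,q)$. On the boundary, $\partial\Sigma$ becomes the longitude and $S^1$ becomes the meridian.
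\end{prop}

\begin{proof}
Identify $\Sigma$ with the plumbing of $A_p$ and $A_q$, with cores $a$ and $b$. Thicken it to $H=I\times\Sigma\subset S^3$, and let $H'=S^3-\inter H$. The plumbing sphere splits $H$ as a boundary sum of two unknotted solid tori, whose cores we can take to be $\{\frac12\}\times a$ and $\{-\frac12\}\times b$. It splits $H'$ as the boundary sum of their exteriors.

The exterior of an unknotted solid torus $V$ is a solid torus in which the 0-framed longitude of $V$ bounds a disk. It is therefore diffeomorphic, by the identity on the boundary, to the result of 0-surgery on the core of $V$. Taking boundary sums, we see that $H'$ is diffeomorphic rel boundary to $H$ surgered on the two cores. Relative to the product framings, the coefficients are $-p$ and $-q$. This diffeomorphism reverses orientation, since $H$ and $H'$ lie on opposite sides of their common boundary. Thus, $H'$ is obtained by surgeries with coefficients $p$ and $q$ on the oppositely oriented copy of $I\times\Sigma$.

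Now $H'$ is the knot exterior cut along its Seifert surface. We recover the knot exterior by gluing $\{1\}\times\Sigma$ to $\{-1\}\times\Sigma$ by the identity, which closes up $I\times\Sigma$ to $Q$, with the stated longitude and meridian. The orientation of $Q$ does not matter, because a reflection of $\Sigma$ preserves $a$ and $b$.
\end{proof}

These two propositions are all we need to find the corks.

\begin{thm}[Gompf \cite{G1}, \cite{G2}]\label{main}
Fix $r,s,n>0>m$, and let $N=r+s-m-3$. There is an embedding $C(r,s;m)\subset E(n)\#N\CPb$ such that, for every $k\in\Z$, cutting out $C(r,s;m)$ and regluing it by $f^k$ gives a manifold diffeomorphic to $X_k\#N\CPb$. These manifolds are pairwise nondiffeomorphic, so $(C(r,s;m),f)$ is an infinite order cork.
\end{thm}

\begin{proof}
Multiplying Proposition~\ref{twist} by $S^1$ gives an embedding $I\times Q\subset M_0\times S^1=\nu F$, such that regluing $E(n)$ along $J=I\times\partial Q$ by $g^k\times\id$ gives $X_k$.

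Choose $x\in\Sigma-(a\cup b)$ close to $a$, and let $\gamma=\{x\}\times S^1\subset Q$, with its product framing. By Proposition~\ref{twist}(a), the circles $\{1\}\times\alpha$, $\{-1\}\times\beta$ and $\{1\}\times\gamma$ lie in $\partial\nu F$. We can take them to be copies of circle factors of $F$ in three different fibers, and their product framings are those induced by the fibers. Each circle factor of $F$ has $6n$ parallel copies in $\partial\nu F$ that are vanishing cycles, bounding disjoint disks outside $\nu F$ with framing $-1$ \cite[Section~8.2]{GS}. After an isotopy, our three circles bound three of these disks.

Blow up $s-1$, $r-1$ and $-m-1$ interior points of the respective disks, and extend their proper transforms vertically through $I\times Q$ to $\{0\}\times Q$. We obtain disjoint disks $D_\alpha$, $D_\beta$, $D_\gamma$ in $E(n)\#N\CPb$, meeting $Q$ only in their boundaries $\alpha$, $\beta$, $\gamma$. Their framings are $-s$, $-r$ and $m$. The disks $D_\alpha$ and $D_\gamma$ leave $Q$ upward, while $D_\beta$ leaves downward.

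Let $P$ be the hypersurface obtained from $Q$ by ambient surgery on $D_\alpha$ and $D_\beta$. The coefficients are $-s$ and $+r$, so $P\cong E(r,s)$ by Proposition~\ref{double}. Since $x$ can be moved to $\partial\Sigma$ without crossing $a\cup b$, the circle $\gamma\subset P$ is a meridian, and its product framing is the 0-framing. Choose a product neighborhood $I\times P$ that agrees with $I\times Q$ near $\partial P=\partial Q$ and is thin elsewhere. Its union with a tubular neighborhood of $D_\gamma$ is then a copy of $C(r,s;m)$.

The boundary of this copy contains $I\times\partial P=J$. Since $\partial\Sigma$ is the longitude, $f$ is $g\times\id$ on $J$ and the identity elsewhere. Twisting by $f^k$ is therefore regluing along $J$ by $g^k\times\id$. The blowups were made outside $\nu F$, so the result is $X_k\#N\CPb$. These manifolds are distinguished by Lemma~\ref{distinct} below.
\end{proof}

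The proof shows why the two twist regions of $\kappa(r,-s)$ have opposite handedness. Both $D_\alpha$ and $D_\beta$ are negatively framed, but they come from different components of the Hopf link, hence from opposite sides of $Q$. Some such restriction is necessary, since every boundary diffeomorphism of $C(1,-1;-1)$ extends over it \cite[Section~4]{G2}.

\section{Distinguishing the closed manifolds}\label{Distinguish}

This section is independent of the cork construction. It extracts what we need from the formulas of Fintushel and Stern.

\begin{lem}\label{distinct}
For fixed $n\ge1$ and $N\ge0$, the manifolds $Z_k=X_k\#N\CPb$, $k\in\Z$, are pairwise nondiffeomorphic.
\end{lem}

\begin{proof}
The signature is $-8n-N\ne0$, so any diffeomorphism between them preserves orientation. Let $e_1,\dots,e_N$ be the exceptional classes, and write $F$ for the fiber class, $t=\exp(F)$ and $z=t-t^{-1}$. The plumbing gives $K_k$ the Seifert matrix $\left(\begin{smallmatrix}k&1\\0&-1\end{smallmatrix}\right)$, so its Alexander polynomial satisfies
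\[
\Delta_{K_k}(t^2)=1-kz^2=-kt^2+(2k+1)-kt^{-2}.
\]

Suppose $n\ge2$. The Seiberg-Witten invariant of $E(n)$ is $z^{n-2}$ \cite{FSrat}. The knot construction multiplies it by $\Delta_{K_k}(t^2)$ \cite[Theorem~1.5]{FS}, and the $j$th blowup multiplies it by $\exp(e_j)+\exp(-e_j)$ \cite{FSblow}. Both $z^{n-2}$ and $1-kz^2$ have alternating coefficients, so we can sum the absolute values of the coefficients of their product by setting $t=\sqrt{-1}$. We find that
\[
\sum_c|\SW_{Z_k}(c)|=2^{N+n-2}\,|4k+1|.
\]
This diffeomorphism invariant determines $k$.

Now suppose $n=1$, so $b^+=1$. We use the conventions of \cite[Section~2]{FS2}. Call a class of positive square {\em forward} if it pairs positively with $F$. Each characteristic class $c$ has two invariants $\SW^\pm(c)$. When its moduli space has dimension 0, the wall-crossing formula \cite{KM} reads $\SW^-(c)=\SW^+(c)+1$. For a forward class $h$ with $c\cdot h\ne0$, let $\SW_h(c)$ be $\SW^+(c)$ or $\SW^-(c)$ according to the sign of $c\cdot h$. Let $h_0$ be the class of a line in $E(1)=\mathbb{CP}^2\#9\CPb$, regarded also as a class in $X_k$ and $Z_k$. It is forward and pairs oddly with every characteristic class.

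On $E(1)$, positive scalar curvature gives $\SW_{h_0}=0$. Hence, the restriction of $\SW^-$ to classes orthogonal to $F$ is the series $t+t^3+t^5+\cdots$. (A class orthogonal to $F$ whose moduli space has nonnegative dimension is a multiple of $F$.) By the final section of \cite{FS}, the knot construction multiplies this series by $1-kz^2$, which adds $k(t-t^{-1})$ to it. Since $b^-(X_k)=9$, the invariant $\SW_h$ of $X_k$ is independent of $h$, so it vanishes when $c\cdot F\ne0$ by the adjunction argument of \cite{KM} for the torus $F$. Thus, on $X_k$ we have $\SW_{h_0}(\pm F)=\pm k$, and $\SW_{h_0}$ vanishes on all other classes. Let $\mathcal S$ be the set of the $2^N$ classes $F\pm e_1\pm\dots\pm e_N$. The blowup formula \cite{FSblow} now gives, on $Z_k$,
\[
\SW_{h_0}(\pm c)=\pm k\quad\text{for }c\in\mathcal S,\qquad \SW_{h_0}=0\quad\text{on all other classes}
\]
(compare \cite[Section~5]{FS2}).

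Letting $c$ range over classes with 0-dimensional moduli spaces, and $h$ over forward classes, define
\[
u=\max_{c,\,\pm}|\SW^\pm(c)|,\qquad v=\min_h\,\max_{c\cdot h\ne0}|\SW_h(c)|.
\]
Using the other component of the positive cone replaces $\SW^\pm$ by $-\SW^\mp$, so $u$ and $v$ are diffeomorphism invariants. The pair $(\SW^+,\SW^-)$ equals $(k,k+1)$ on $\mathcal S$ and $(-k-1,-k)$ on $-\mathcal S$, and has entries $0$ and $\pm1$ elsewhere. Hence, $u=\max(|k|,|k+1|)$. Taking $h=h_0$ shows that $v\le|k|$. Conversely, the average of $\mathcal S$ is $F$, so every forward $h$ has $c\cdot h>0$ for some $c\in\mathcal S$, and then $\SW_h(c)=k$. Thus, $v=|k|$. We recover $k$ as $v$ if $u>v$, and as $-v$ if $u=v$.
\end{proof}

\end{document}
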